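\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\A}{\mathcal{A}}
\newcommand{\Abar}{\overline{\mathcal{A}}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Lop}{\mathcal{L}^{\theta,\alpha}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\Nb}{\overline\nabla_{\infty}}
\newcommand{\eps}{\varepsilon}

\title{A direct construction of normalized inverse-Gaussian diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Normalized inverse-Gaussian diffusions model infinitely-many ranked
frequencies whose mutation rate is driven by a one-dimensional diffusion.
This paper gives a short proof of the theorem of Ruggiero, Walker and Favaro
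(2013) that their operator generates a Feller process with continuous paths.
No approximating processes are used. The maximum principle for the frequencies
is read off from the signs of four terms at a maximizer, and the range
condition reduces to one linear ordinary differential equation. Since the
mutation rate is infinite on the boundary of the state space, the closure in
the original statement needs a precise meaning. We supply one, prove the
theorem with its original domain and all its conclusions, and show that the
literal reading is untenable.
\end{abstract}

\section{Introduction}

The infinitely-many-neutral-alleles model of Ethier and Kurtz (1981) and its
two-parameter extension by Petrov (2009) are diffusions on the compact space
\[
\Nb=\Bigl\{z=(z_1,z_2,\ldots): z_1\ge z_2\ge\cdots\ge0,\
\sum_{i\ge1}z_i\le1\Bigr\},
\]
endowed with the product topology. They are associated with the operator
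\begin{equation}\label{L}
\Lop=\frac12\sum_{i,j\ge1}z_i(\delta_{ij}-z_j)
\frac{\partial^2}{\partial z_i\,\partial z_j}
-\frac12\sum_{i\ge1}(\theta z_i+\alpha)\frac{\partial}{\partial z_i}.
\end{equation}
Ruggiero, Walker and Favaro (2013), henceforth RWF, replaced the constant
$\theta$ with $\beta/S_t$, where $\beta>0$ and $S_t$ is the $\alpha$-diversity
diffusion, $dS_t=(\beta/S_t)\,dt+\sqrt{S_t}\,dB_t$. This leads to
\begin{equation}\label{A}
\A=\A_0+\mathcal{L}^{\beta/s,\alpha},\qquad
\A_0=\frac{s}{2}\frac{\partial^2}{\partial s^2}
+\frac{\beta}{s}\frac{\partial}{\partial s},
\end{equation}
with $\alpha=1/2$ and state space $E=[0,\infty)\times\Nb$. Their main result
[RWF, Theorem 5.1] asserts that the closure of $\A$ generates a Feller
semigroup on $C_0(E)$, and that for every initial law the corresponding strong
Markov process has continuous paths.

The argument in RWF, the only one known to us, classifies the boundaries of
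$S_t$, constructs $n$-type diffusions on truncated simplices, ranks their
coordinates, and estimates the difference between their generators and $\A$.
Even for constant $\theta$ the usual constructions rest on an auxiliary
object. Ethier and Kurtz (1981) and Costantini et al.\ (2017) use
Wright--Fisher diffusions, Petrov (2009) uses up/down chains on partitions,
and Feng and Sun (2010) use a Dirichlet form built on the Poisson--Dirichlet
law.

This paper proves the theorem by working with $\A$ alone, for every $\beta>0$
and $0\le\alpha<1$. The main observation concerns the drift $-\alpha/2$ in
\eqref{L}. On the simplex $\sum z_i=1$ this drift is awkward, as it pushes all
coordinates down at once. On $\Nb$, however, any positive coordinate may be
lowered by itself. At a maximizer of a test function all first derivatives
are therefore nonnegative, and the drift has the right sign term by term.
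The remaining ingredients are a barrier $\eps/s$, which keeps maximizers away
from $s=0$, and a scalar resolvent equation. The existence of the
two-parameter model is not assumed, and no result of RWF is used. Their
approximation theorems are separate statements and are not considered here.

One point of the original statement has to be made precise. The domain chosen
in RWF contains functions $f$ for which $\A f$ is unbounded near $s=0$, so
that $\A$ is not an operator on $C_0(E)$. Discarding these functions leaves a
domain which is not dense, so the theorem is false if the closure is
understood literally. We keep the operator and its domain, and in forming the
closure we ask the images $\A f_k$ to converge locally uniformly on
$\{s>0\}$, where they are defined. The result is shown to be also the ordinary
closure of $\A$ on a domain adapted to the singularity.

Several ingredients have precedents. Combining the Hille--Yosida theorem with
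the triangular action of the operator on power sums is the method of Ethier
and Kurtz (1981), followed also in RWF. First and second order optimality
conditions are used to verify the maximum principle for measure-valued
polynomial diffusions by Cuchiero, Larsson and Svaluto-Ferro (2019). The
special role of $\sum z_i^2$ at points with $\sum z_i<1$ is stressed by
Costantini et al.\ (2017). Costantini and Ruggiero (2026) meet similar
singular coefficients in a different model, and treat them by random time
changes and martingale problems. Barriers are classical, and so is the
deduction of path continuity from the chain rule [cf.\ Bakry and \'Emery
(1985)]. We have not found the direct verification of
Proposition~\ref{maxprinciple} in the literature.

Section~\ref{prelim} defines the operators and lists the general results we
quote. Section~\ref{frequencies} proves the maximum principle for the
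frequencies, and Section~\ref{diversity} solves the resolvent equation in the
diversity variable. Section~\ref{main} combines the two to obtain the theorem.
Finally, Section~\ref{boundary} shows why the closure cannot be taken
literally.

\section{Preliminaries}\label{prelim}

Throughout, $\beta>0$ and $0\le\alpha<1$ are fixed, $\|\cdot\|$ is the
supremum norm, and $E^\circ=(0,\infty)\times\Nb$. We also fix a smooth
$\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.

Let $\varphi_1=1$ and $\varphi_m(z)=\sum_i z_i^m$ for $m\ge2$, and let
$\mathscr{P}$ be the algebra they generate. The $\varphi_m$ are continuous on
$\Nb$, because $z_i\le1/i$. They separate points, because
$z_1=\lim_m\varphi_m(z)^{1/m}$ and the other coordinates are recovered
recursively. As usual, for $p\in\mathscr{P}$ the expression \eqref{L} is
evaluated where $\sum z_i=1$ and is extended to $\Nb$ by continuity. If
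$p=F(\varphi_2,\ldots,\varphi_N)$ for a polynomial $F$, whose derivatives in
$\varphi_k,\varphi_l$ are denoted $F_k,F_{kl}$, the chain rule gives
[cf.\ Petrov (2009)]
\begin{equation}\label{moments}
2\Lop p=\sum_{k,l=2}^N kl(\varphi_{k+l-1}-\varphi_k\varphi_l)F_{kl}
+\sum_{k=2}^N k\bigl[(k-1-\alpha)\varphi_{k-1}
-(k-1+\theta)\varphi_k\bigr]F_k .
\end{equation}
Call $q=\varphi_{m_1}\cdots\varphi_{m_r}$, with all $m_j\ge2$, a
\emph{monomial} of degree $n=m_1+\cdots+m_r$; the constant $1$ has degree $0$.
Collecting the terms of \eqref{moments} which do not lower the degree, we get
[cf.\ Feng and Sun (2010)]
\begin{equation}\label{triangular}
\Lop q=-\tfrac12 n(n-1+\theta)\,q+\tilde q,
\end{equation}
where $\tilde q$ is a linear combination of monomials of degree less than $n$
and does not depend on $\theta$.

Let $\mathscr{U}=C_0([0,\infty))\cap C^2((0,\infty))$, and let $\mathscr{F}$
be the algebra of finite sums of products $u(s)p(z)$, with $u\in\mathscr{U}$
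and $p\in\mathscr{P}$. For $f\in\mathscr{F}$, formula \eqref{A} defines a
continuous function $\A f$ on $E^\circ$. In particular, for a monomial $q$ of
degree $n$,
\begin{equation}\label{product}
\A(uq)=\Bigl[\A_0u-\Bigl(\frac{n(n-1)}2+\frac{n\beta}{2s}\Bigr)u\Bigr]q
+u\tilde q .
\end{equation}
A function defined for $s>0$ is said to belong to $C_0([0,\infty))$ or
$C_0(E)$ if it extends to an element of that space. The domains used in RWF
are
\begin{align*}
\D(\A_0)&=\{u\in\mathscr{U}:\A_0u\in C_0([0,\infty))\},\\
\D(\A)&=\text{the subalgebra of $\mathscr{F}$ generated by }
\{up: u\in\D(\A_0),\ p\in\mathscr{P}\}.
\end{align*}
We define the \emph{closure} $\Abar$ as the set of pairs
$(f,g)\in C_0(E)\times C_0(E)$ for which there exist $f_k\in\D(\A)$ with
\begin{equation}\label{closure}
\|f_k-f\|\to0,\qquad
\A f_k\to g\quad\text{uniformly on compact subsets of }E^\circ .
\end{equation}
Since this mode of convergence is metrizable and weaker than uniform
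convergence, $\Abar$ is a closed linear subspace of $C_0(E)\times C_0(E)$.

Let also $\B$ be the restriction of $\A$ to
\[
\D(\B)=\{f\in\mathscr{F}:\A f\in C_0(E)\},
\]
which is an operator on $C_0(E)$ in the ordinary sense. Identifying operators
with their graphs, we have
\begin{equation}\label{inclusion}
\B\subset\Abar .
\end{equation}
Indeed, for $u\in\mathscr{U}$ set
$u_k(s)=\chi(s/k)\,[u(s)-\chi(ks)(u(s)-u(0))]$. This function is constant near
$0$ and has compact support, so it lies in $\D(\A_0)$. Moreover $u_k=u$ on
$[2/k,k]$ and $\|u_k-u\|\to0$. Making this replacement in each term of
$f\in\D(\B)$ yields \eqref{closure} with $g=\B f$.

Besides the Stone--Weierstrass theorem and Kolmogorov's continuity criterion,
we use two general results from Ethier and Kurtz (1986).
\begin{itemize}
\item[(A)] (Theorem 1.2.12 and Corollary 1.6.8.) Let $B$ be a densely defined
linear operator on a Banach space. Suppose that $1-B$ has dense range and that
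$B$ is dissipative, that is, $\lambda\|f\|\le\|\lambda f-Bf\|$ for all
$\lambda>0$. Then the norm closure $G$ of $B$ generates a strongly continuous
contraction semigroup, given by $\T(t)f=\lim_k(1-tG/k)^{-k}f$.
\item[(B)] (Theorem 4.2.7.) Let $E$ be a locally compact separable metric
space, and let $\{\T(t)\}$ be a strongly continuous, positive, conservative
contraction semigroup on $C_0(E)$. Then for each initial law there is a
corresponding strong Markov process whose paths are right-continuous with left
limits in $E$.
\end{itemize}
Conservativity means that $(1,0)$ is in the closure of the graph of the
generator under bounded pointwise convergence. The operators $\T(t)$ are then
given by probability kernels, through which they act on all bounded Borel
functions.

\section{A maximum principle for the frequencies}\label{frequencies}

In this section $\theta$ is constant. We write $\Lop p$ as a sum of terms,
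each of which is controlled by one admissible perturbation of a maximizer.

\begin{proposition}\label{maxprinciple}
Let $\theta\ge-\alpha$. If $p\in\mathscr{P}$ attains its maximum over $\Nb$ at
$z$, then $\Lop p(z)\le0$.
\end{proposition}

\begin{proof}
Write $p=F(\varphi_2,\ldots,\varphi_N)$. This formula defines $p$ for all
absolutely summable sequences, and in particular on
\[
\Delta=\Bigl\{x=(x_0,x_1,\ldots):x_i\ge0,\ \sum_{i\ge0}x_i\le1\Bigr\}.
\]
Ranking the positive coordinates does not change $p$. Hence $z$, with an extra
coordinate $z_0=0$, maximizes $p$ over $\Delta$. Let $d=1-\sum_iz_i$, and let
$e_i$ be the unit vectors. For absolutely summable $v$ the map
$t\mapsto p(z+tv)$ is a polynomial, with second derivative at $0$ equal to
$Q(v)=\sum_{j,k}v_jv_k\,\partial_{jk}p(z)$. All series in this proof converge
absolutely, since $\partial_{jk}p(z)$ is bounded in $j,k$ and
$|\partial_ip(z)|\le Cz_i$.

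If \eqref{L} is evaluated at $z$ term by term, one obtains \eqref{moments}
with $\sum_iz_i=1-d$ in place of $\varphi_1=1$. The only occurrence of
$\varphi_1$ in \eqref{moments} is in $2(1-\alpha)\varphi_1F_2$. Furthermore,
\[
z_j(\delta_{jk}-z_k)
=\sum_{i\ge1}z_i(\delta_{ij}-z_j)(\delta_{ik}-z_k)+d\,z_jz_k .
\]
Therefore, with $F_2$ evaluated at the point $z$,
\begin{equation}\label{four}
2\Lop p(z)=\sum_{i\ge1}z_i\,Q(e_i-z)+d\,Q(z)+2(1-\alpha)d\,F_2
-\sum_{i\ge1}(\theta z_i+\alpha)\,\partial_ip(z).
\end{equation}
Each of the four contributions is nonpositive.
\begin{enumerate}
\item If $z_i>0$, then $z+t(e_i-z)\in\Delta$ for $|t|\le z_i$, because its
coordinates are nonnegative and sum to $1-(1-t)d$. Hence $Q(e_i-z)\le0$.
\item If $d>0$, then $z+tz\in\Delta$ for $|t|\le d$. Hence $Q(z)\le0$.
\item If $d>0$, then $z+te_0\in\Delta$ for $0\le t\le d$. Since
$p(z+te_0)=p(z)+F_2t^2+O(t^3)$, we get $F_2\le0$.
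\item If $z_i>0$, then $z-te_i\in\Delta$ for $0\le t\le z_i$, so
$\partial_ip(z)\ge0$. If $z_i=0$, then $\partial_ip(z)=0$. Finally,
$\theta z_i+\alpha\ge\alpha(1-z_i)\ge0$.\qedhere
\end{enumerate}
\end{proof}

The proposition already gives a short proof of Petrov's generation theorem.
It shows that $1-\Lop$ is injective. By \eqref{triangular}, this operator
preserves the finite-dimensional span of the monomials of degree at most $n$,
so it maps $\mathscr{P}$ onto itself and (A) applies. For $\A$ the
coefficients of the monomials are functions of $s$, and the linear algebra has
to be replaced by a differential equation.

\section{The alpha-diversity resolvent}\label{diversity}

In view of \eqref{product}, we need to invert $c+b/s-\A_0$. The following
lemma takes care of the singular endpoint.

\begin{lemma}\label{entrance}
Let $u\in C^2((0,\infty))$. If $u$ and $s\A_0u$ are bounded on $(0,1]$, then
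so is $u'$. In particular, $u$ extends continuously to $0$.
\end{lemma}

\begin{proof}
Let $\kappa(s)=e^{-2\beta/s}$, which is increasing with $\kappa(0+)=0$. Then
$(\kappa u')'=\beta^{-1}(s\A_0u)\,\kappa'$, so that
$|(\kappa u')'|\le C\kappa'$ on $(0,1]$. It follows that $\kappa u'$ has a
finite limit $\ell$ at $0$, and that $|u'-\ell/\kappa|\le C$ on $(0,1]$. Since
$u$ is bounded and $1/\kappa$ is not integrable at $0$, we must have $\ell=0$.
\end{proof}

\begin{proposition}\label{ode}
Let $c\ge1$ and $b\ge0$, and let $g$ be continuous with compact support in
$[0,\infty)$. Then there exists $u\in\mathscr{U}$ such that
\[
Mu:=(c+b/s)u-\A_0u=g\qquad\text{on }(0,\infty).
\]
\end{proposition}

\begin{proof}
On $(0,\infty)$ this is a regular linear equation of second order. Let
$I_k=[1/k,k]$, for $k\ge2$. If $Mv\ge0$ on $I_k$ and $v\ge0$ at the endpoints,
then $v\ge0$ on $I_k$, since $Mv<0$ at a negative interior minimum. In
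particular, the linear map sending a solution of $Mv=0$ to its two values at
the endpoints of $I_k$ is injective, hence bijective. So there is a solution
$u_k$ of $Mu_k=g$ on $(0,\infty)$ which vanishes at $1/k$ and $k$.

Let $w(s)=1/(1+s)$. Then $\A_0w\le s/(1+s)^3\le w/4$, so $Mw\ge3w/4$ and
$|g|\le CMw$ for some $C$. Applying the comparison above to $Cw\pm u_k$ gives
$|u_k|\le Cw$ on $I_k$. The solutions of $Mu=g$ form an affine plane, on which
$(u(1/2),u(2))$ are coordinates, and the $u_k$ are bounded in these
coordinates. A subsequence therefore converges pointwise to a solution $u$
with $|u|\le Cw$ on $(0,\infty)$. Thus $u$ vanishes at infinity. Since
$s\A_0u=(cs+b)u-sg$ is bounded on $(0,1]$, Lemma~\ref{entrance} gives
$u\in\mathscr{U}$.
\end{proof}

\section{Normalized inverse-Gaussian diffusions}\label{main}

We now verify the hypotheses of (A). The first lemma will give both
dissipativity and positivity.

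\begin{lemma}\label{dissipative}
If $(f,g)\in\Abar$ and $\lambda>0$, then
$\lambda\sup_Ef\le\sup_E(\lambda f-g)$.
\end{lemma}

\begin{proof}
The right-hand side is nonnegative, as $\lambda f-g$ vanishes at infinity, so
we may assume $\sup f>0$. The numbers $m_\eps=\sup_{E^\circ}(f-\eps/s)$ tend
to $\sup f$ as $\eps\downarrow0$. Fix $\eps>0$ with $m_\eps>0$. Then
$K=\{f-\eps/s\ge m_\eps/2\}$ is a compact subset of $E^\circ$.

Take $f_k$ as in \eqref{closure}. As soon as $\|f_k-f\|\le m_\eps/4$, the
function $f_k-\eps/s$ attains its maximum over $E^\circ$ at a point
$x_k\in K$. Proposition~\ref{maxprinciple}, applied with $s$ frozen, gives
$\mathcal{L}^{\beta/s,\alpha}f_k\le0$ at $x_k$. In the variable $s$ the
maximum is interior, so $\A_0(f_k-\eps/s)\le0$ at $x_k$. Since
$\A_0(1/s)=(s-\beta)/s^3\le\beta^{-2}$, we obtain
\[
\A f_k(x_k)\le\eps/\beta^2 .
\]
By \eqref{closure}, any limit point $x\in K$ of $(x_k)$ satisfies
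$g(x)\le\eps/\beta^2$ and $f(x)\ge m_\eps$. Hence
$\sup(\lambda f-g)\ge\lambda m_\eps-\eps/\beta^2$, and we let
$\eps\downarrow0$.
\end{proof}

\begin{lemma}\label{dense}
The domain $\D(\B)$ contains a dense subalgebra $\mathscr{C}$ of $C_0(E)$, and
the range of $1-\B$ is dense in $C_0(E)$.
\end{lemma}

\begin{proof}
Let $\mathscr{C}$ be the span of the functions $h(s)e^{ns/2}q(z)$, where $q$
is a monomial of degree $n$ and $h$ is smooth, compactly supported in
$[0,\infty)$ and constant near $0$. For $u=he^{ns/2}$ the singular part of
\eqref{product}, namely $(\beta/s)(u'-nu/2)q$, vanishes near $0$. Hence
$\mathscr{C}\subset\D(\B)$. Degrees add under multiplication, so $\mathscr{C}$
is an algebra. It separates points and has no common zero, so it is dense by
the Stone--Weierstrass theorem.

Let $\mathscr{R}$ be the closure of the range of $1-\B$. We show, by induction
on the degree $n$ of the monomial $q$, that $gq\in\mathscr{R}$ for all
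$g\in C_0([0,\infty))$. It is enough to consider $g$ with compact support.
Take $u$ from Proposition~\ref{ode}, with $c=1+n(n-1)/2$ and $b=n\beta/2$. By
\eqref{product},
\[
uq-\A(uq)=gq-u\tilde q .
\]
This shows that $uq\in\D(\B)$ and that $gq-u\tilde q\in\mathscr{R}$. Now
$u\tilde q\in\mathscr{R}$ by the induction hypothesis (for $n=0$ it is zero),
so $gq\in\mathscr{R}$. Thus $\mathscr{R}$ contains $\mathscr{C}$ and equals
$C_0(E)$.
\end{proof}

We can now prove the main result. Theorem 5.1 of RWF, with the closure defined
by \eqref{closure}, is the case $\alpha=1/2$.

\begin{theorem}\label{generation}
Let $\beta>0$ and $0\le\alpha<1$. Then $\Abar$ is single-valued, coincides
with the norm closure of $\B$, and generates a strongly continuous, positive,
conservative contraction semigroup $\{\T(t)\}$ on $C_0([0,\infty)\times\Nb)$.
For each Borel probability measure $\nu$ on $[0,\infty)\times\Nb$ there is a
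strong Markov process $Z(\cdot)$ with semigroup $\{\T(t)\}$ and initial law
$\nu$ whose sample paths are almost surely continuous.
\end{theorem}

\begin{proof}
Lemma~\ref{dissipative}, applied to $\pm(f,g)$, gives
\begin{equation}\label{norm}
\lambda\|f\|\le\|\lambda f-g\|,\qquad (f,g)\in\Abar,\ \lambda>0.
\end{equation}
By \eqref{inclusion}, Lemma~\ref{dense} and (A), the norm closure $G$ of $\B$
generates a strongly continuous contraction semigroup $\{\T(t)\}$. Since
$\Abar$ is closed, $G\subset\Abar$. Conversely, given $(f,g)\in\Abar$, let
$f_*=(1-G)^{-1}(f-g)$. Applying \eqref{norm} with $\lambda=1$ to
$(f-f_*,g-Gf_*)$ gives $f=f_*$, and then $g=Gf$. So $\Abar=G$.

By Lemma~\ref{dissipative}, $\lambda f-Gf\le0$ implies $f\le0$. The resolvents
of $G$ are thus positive, and so is $\T(t)$ by the formula in (A). Next, the
functions $h_k(s,z)=\chi(s/k)$ lie in $\mathscr{C}$ and converge boundedly and
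pointwise to $1$, while
\[
Gh_k=\frac{s}{2k^2}\chi''(s/k)+\frac{\beta}{ks}\chi'(s/k)
\]
vanishes outside $k\le s\le2k$ and is uniformly $O(1/k)$. The semigroup is
therefore conservative, and (B) provides a strong Markov process $Z(\cdot)$
with initial law $\nu$ and right-continuous paths with left limits in $E$.

It remains to exclude jumps. Fix $f\in\mathscr{C}$. As $\mathscr{C}$ is an
algebra, both $\A f$ and $\Gamma=\A(f^2)-2f\A f$ are bounded. By \eqref{A} and
\eqref{moments}, $\A$ is a second order differential operator in
$s,\varphi_2,\varphi_3,\ldots$ with no term of order zero. Hence, for any
constant $a$,
\[
\A(f-a)^2=2(f-a)\A f+\Gamma,\qquad
\A(f-a)^4=4(f-a)^3\A f+6(f-a)^2\Gamma
\]
on $E^\circ$, and by continuity on $E$. For $|a|\le\|f\|$ these are at most
$C$ and $C(f-a)^2$, respectively, where $C$ depends only on $f$. Each of
$\phi=(f-a)^2$ and $\phi=(f-a)^4$ is a constant plus an element of
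$\mathscr{C}$, so by conservativity
$\T(t)\phi=\phi+\int_0^t\T(r)\A\phi\,dr$. Evaluating at $x\in E$, with
$a=f(x)$, we obtain in turn
\[
\T(t)(f-a)^2(x)\le Ct,\qquad \T(t)(f-a)^4(x)\le C^2t^2 .
\]
The Markov property now gives
$\mathbb{E}\bigl[(f(Z(r+t))-f(Z(r)))^4\bigr]\le C^2t^2$ for all $r,t\ge0$. By
Kolmogorov's criterion $f(Z(\cdot))$ has a continuous modification. Being
right-continuous, it is itself almost surely continuous. This holds
simultaneously for all $f$ in a countable dense subset of $\mathscr{C}$. Such
a subset separates the points of $E$, so almost surely $Z(t-)=Z(t)$ for all
$t>0$.
\end{proof}

\section{The domain at zero diversity}\label{boundary}

We finish by justifying the definition \eqref{closure}; nothing here is needed
for the proof above. The function $f=\chi(s)\varphi_2(z)$ belongs to $\D(\A)$,
but
\[
\A f=1-\alpha-(1+\beta/s)\varphi_2,\qquad 0<s<1,
\]
is unbounded. The next proposition shows that removing such functions from
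$\D(\A)$ is not a remedy.

\begin{proposition}
If $f\in\D(\A)$ and $\A f$ is bounded on $E^\circ$, then $f(0,\cdot)$ is
constant. Consequently, if uniform convergence of $\A f_k$ on all of $E^\circ$
is required in \eqref{closure}, the resulting operator is not densely defined
and does not generate a strongly continuous semigroup on $C_0(E)$.
\end{proposition}

\begin{proof}
For $u\in\D(\A_0)$ the functions $u$, $u'$ and $\A_0u$ are bounded on $(0,1]$,
by Lemma~\ref{entrance}. This property passes to products, since
$\A_0(uv)=u\A_0v+v\A_0u+su'v'$. Hence, for $f\in\D(\A)$ and $z\in\Nb$,
\[
\lim_{s\downarrow0}s\A f(s,z)=-\frac\beta2\sum_{i\ge1}z_i\,\partial_if(0,z).
\]
If $\A f$ is bounded, the limit is zero for every $z$. The map
$t\mapsto f(0,tz)$ is then constant on $[0,1]$, so $f(0,z)=f(0,0)$. For the
second assertion, if $\A f_k$ converges uniformly to an element of $C_0(E)$,
then $\A f_k$ is bounded for large $k$. The limit of the $f_k$ is therefore
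constant on $\{0\}\times\Nb$, and such functions form a proper closed subspace
of $C_0(E)$.
\end{proof}

The two singular terms of $\A$ combine into
$(\beta/s)\bigl(\partial_s-\frac12\sum_iz_i\partial_i\bigr)$. In $\D(\A)$ the
behavior of the factor $u$ at $0$ is chosen without regard to the factor $p$,
and the two terms can only be tamed separately. The factor $e^{ns/2}$ in the
algebra $\mathscr{C}$ makes them cancel each other, and this is what allows
the generator to be densely defined on the whole of $[0,\infty)\times\Nb$.

\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=2pt}
\item \textsc{Bakry, D.} and \textsc{\'Emery, M.} (1985). Diffusions
hypercontractives. In \emph{S\'eminaire de Probabilit\'es XIX. Lecture Notes
in Math.} \textbf{1123} 177--206. Springer, Berlin.
\item \textsc{Costantini, C., De Blasi, P., Ethier, S. N., Ruggiero, M.} and
\textsc{Span\`o, D.} (2017). Wright--Fisher construction of the two-parameter
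Poisson--Dirichlet diffusion. \emph{Ann. Appl. Probab.} \textbf{27}
1923--1950.
\item \textsc{Costantini, C.} and \textsc{Ruggiero, M.} (2026). Multiple
Poisson--Dirichlet diffusions on generalized Kingman simplices.
arXiv:2602.20266.
\item \textsc{Cuchiero, C., Larsson, M.} and \textsc{Svaluto-Ferro, S.}
(2019). Probability measure-valued polynomial diffusions. \emph{Electron. J.
Probab.} \textbf{24}. arXiv:1807.03229.
\item \textsc{Ethier, S. N.} and \textsc{Kurtz, T. G.} (1981). The
infinitely-many-neutral-alleles diffusion model. \emph{Adv. in Appl. Probab.}
\textbf{13} 429--452.
\item \textsc{Ethier, S. N.} and \textsc{Kurtz, T. G.} (1986). \emph{Markov
Processes: Characterization and Convergence.} Wiley, New York.
\item \textsc{Feng, S.} and \textsc{Sun, W.} (2010). Some diffusion processes
associated with two parameter Poisson--Dirichlet distribution and Dirichlet
process. \emph{Probab. Theory Related Fields} \textbf{148} 501--525.
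\item \textsc{Petrov, L.} (2009). A two-parameter family of
infinite-dimensional diffusions in the Kingman simplex. \emph{Funct. Anal.
Appl.} \textbf{43} 279--296.
\item \textsc{Ruggiero, M., Walker, S. G.} and \textsc{Favaro, S.} (2013).
Alpha-diversity processes and normalized inverse-Gaussian diffusions.
\emph{Ann. Appl. Probab.} \textbf{23} 386--425.
\end{list}

\end{document}
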